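\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Siegel modular forms of degree two and levels of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F46, 11F50, 11F27}
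\keywords{Siegel modular forms, Borcherds products, Rings of modular forms}

\begin{abstract}
We study meromorphic Siegel modular forms of degree $2$ and level $N\ge5$ whose poles lie on a natural arrangement of Humbert surfaces. When $X_1(N)$ has genus zero, that is for $N=5,\dots,10,12$, they are exactly the polynomials of integral weight in four explicit forms of rational weight and their Jacobian. For every other $N$, the forms of weight zero already span an infinite-dimensional space. We deduce that the rings of holomorphic Siegel modular forms for $\Gamma_0(6)$, $\Gamma_0(7)$ and $\Gamma_0(8)$ are minimally generated by $14$, $39$ and $10$ forms.
\end{abstract}

\maketitle

\section{Introduction}

Generators for the rings of Siegel modular forms on the groups
$$\Gamma_0^{(2)}(N)=\{\sm{A&B\\C&D}\in\Sp_4(\ZZ):C\equiv0\ (N)\},\qquad \Gamma_{0,1}^{(2)}(N)=\{\sm{A&B\\C&D}\in\Gamma_0^{(2)}(N):\det A\equiv1\ (N)\}$$
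are known for very few $N$. Level one is due to Igusa \cite{I}. Aoki and Ibukiyama \cite{AI} showed that for $N=2,3,4$ the ring for $\Gamma_{0,1}^{(2)}(N)$ is generated by four independent forms and their Jacobian. Wang and Williams \cite[Theorem 3.6]{WW} discovered that this persists at level five if poles are allowed on two Humbert surfaces. With a dimension formula and a Gr\"obner basis computation they then found eighteen generators of $M_*(\Gamma_0^{(2)}(5))$. We know of no such result for a higher level, although the holomorphic rings for $\Gamma_0^{(2)}(8)$ and $\Gamma_0^{(2)}(9)$ are in principle rings of invariants in the rings of principal level four \cite{I} and three \cite{FS}.

In this paper we find the full range of levels for which the theorem of Wang and Williams extends to the following arrangement. Let $\cH$ be the union of the Humbert surfaces
$$\{Z=\sm{\tau&z\\z&w}\in\HH_2:\ a\det Z+t_1\tau+bz+t_2w+c/N=0\},$$
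where $a,b,c,t_1,t_2$ are integers, $b$ is odd and $0<b^2-4t_1t_2+4ac/N<1$. It is empty for $N\le4$, and for $N=5$ it is the arrangement of \cite{WW}. Let $M_*^!(\Gamma_{0,1}^{(2)}(N))$ be the ring of meromorphic forms with poles only on $\cH$, and put
$$d=\frac{N^2}{24}\prod_{p\mid N}(1-p^{-2}),\qquad e=\frac{\varphi(N)}2.$$
Suppose that $N\ge5$ and that $X_1(N)$ has genus zero. We prove in Theorem \ref{th:mero} that $M_*^!(\Gamma_{0,1}^{(2)}(N))$ consists of the polynomials of integral weight in four algebraically independent forms of weights $1/d$, $1/d$, $2/d$, $e/d$ and their Jacobian $J$. The cases are:
$$\begin{array}{c|ccccccc}
N&5&6&7&8&9&10&12\\\hline
d&1&1&2&2&3&3&4\\
e&2&1&3&2&3&2&2\\
\text{weight of }J&9&8&13/2&6&16/3&5&9/2
\end{array}$$
In particular $\Gamma_0^{(2)}(N)\backslash\HH_2$ is rational for these $N$. The list is optimal: at all other levels $N\ge5$ there are nonconstant forms of weight zero (Proposition \ref{prop:sharp}).

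For $N\le8$ we can read off the holomorphic forms from this description, without an exact dimension formula or a computer. Whether this is possible at level five was left open in \cite{WW}. Theorems \ref{th:6}, \ref{th:7} and \ref{th:8} give explicit minimal generators of the following weights, where exponents denote multiplicities.
\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
N&M_*(\Gamma_{0,1}^{(2)}(N))&M_*(\Gamma_0^{(2)}(N))\\\hline
6&1^2,\ 2^2,\ 3^2,\ 4,\ 8,\ 9,\ 10&2^5,\ 4^3,\ 6,\ 9^3,\ 11,\ 13\\
7&1,\ 2^4,\ 3^6,\ 7^2,\ 8^5&2,\ 4^7,\ 6^{12},\ 8^2,\ 9^5,\ 11^{10},\ 13^2\\
8&1^3,\ 2^5,\ 3^2,\ 6&2^6,\ 6,\ 7^2,\ 9
\end{array}
\end{equation}
For $N=9,10,12$ we obtain a criterion for holomorphy, but not minimal generators of the holomorphic ring.

The idea of allowing poles is taken from \cite{WW}. Our upper bound for dimensions adapts the Fourier--Jacobi estimates of Aoki \cite{A} and Aoki--Ibukiyama \cite{AI} to meromorphic forms. The generators are roots of Borcherds products, whose inputs we write as families of Jacobi forms following \cite{WW2}. A Galois argument shows that their monomials of integral weight are single-valued.

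Section \ref{sec:pre} contains preliminaries on Fourier expansions and Borcherds products. The meromorphic rings are determined in \S\ref{sec:mero} and the holomorphic rings in \S\ref{sec:hol}.

\section{Humbert surfaces and theta lifts}\label{sec:pre}

Throughout, $N\ge5$ and $\Gamma=\Gamma_{0,1}^{(2)}(N)$. We write $\ee(x)=\exp(2\pi ix)$, $q=\ee(\tau)$, $\zeta=\ee(z)$, $s=\ee(w)$ and $Y=\operatorname{Im}Z=\sm{y_1&y_2\\y_2&y_3}$.

The group $\Gamma_1(N)$ has no elliptic points or irregular cusps. Its forms of weight $k$ are the sections of a line bundle of degree $dk$ on $X_1(N)$. For $\gamma=(\gamma_{ij})\in\SL_2(\ZZ)$ the cusp $\gamma\infty$ has width $\omega=N/\gcd(N,\gamma_{21})$. There are $e$ cusps of width $1$, and $e$ cusps of width $N$, the latter indexed by $\pm\gamma_{21}$ mod $N$. In genus zero there are $2d+2$ cusps in all, and the elements $\gamma\sm{1&\omega\\0&1}\gamma^{-1}$ generate $\Gamma_1(N)$.

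\subsection{The orthogonal model}
Let $L'$ be the lattice of functions
$$\lambda(Z)=a\det Z+t_1\tau+bz+t_2w+c/N,\qquad a,b,c,t_1,t_2\in\ZZ,$$
with quadratic form $Q(\lambda)=b^2/4-t_1t_2+ac/N$. It is the dual of the sublattice $L\cong U\oplus U(N)\oplus A_1$ given by $N\mid a$, $2\mid b$, $N\mid c$. If $Q(\lambda)>0$, the zero set of $\lambda$ is a Humbert surface $\lambda^\perp$. We call $\lambda$ \emph{polar} if $b$ is odd and $0<Q(\lambda)<1/4$, so that $\cH$ is the union of $\lambda^\perp$ over polar $\lambda$.

The group $\Gamma/\{\pm1\}$ is the kernel of the action of $\mathrm{SO}^+(L)$ on $L'/L$; see \cite{HK} and \cite[\S2.1]{WW}. The class $\varepsilon_u\in\Gamma_0^{(2)}(N)/\Gamma$ with $\det A\equiv u$ acts on $L'/L$ by $(a,b,c)\mapsto(ua,b,u^{-1}c)$, so it preserves $\cH$. We decompose
$$M_k^!(\Gamma)=R_k^+\oplus R_k^-$$
into forms which are even and odd in $z$. Then $\varepsilon_{-1}$ acts on $R_k^\pm$ by $\pm(-1)^k$.

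A \emph{mirror} is a surface $\lambda^\perp$ with $\lambda\in L$ and $Q(\lambda)=1$. The reflection in $2z$ is $z\mapsto-z$, and the product of the reflections in two mirrors lies in $\Gamma/\{\pm1\}$. Hence all these reflections act on $R_k^\pm$ by $\pm1$, and forms in $R^+_k$ have even order along mirrors.

Embed $\SL_2(\ZZ)$ in $\Sp_4(\ZZ)$ through the variable $\tau$. If $F$ has a zero or pole on $\lambda^\perp$, then $F|\gamma$ has one on $(\lambda\gamma)^\perp$. Here $\lambda\gamma$ is obtained by keeping $b$ and multiplying $\sm{t_1&c/N\\a&t_2}$ on the right by $\gamma$. Thus $\lambda\gamma$ has $a,b,c,t_2\in\ZZ$ and $t_1\in\frac1N\ZZ$.

\subsection{Expansions at the boundary}
For real $\lambda$ and $Z\in\lambda^\perp$ we have
\begin{equation}\label{eq:ineq}
|a\tau+t_2|^2\,y_1^{-2}\det Y\le Q(\lambda).
\end{equation}
Indeed, both sides are invariant under the real Jacobi group, and for $Z=i\operatorname{diag}(y_1,y_3)$ their difference is $b^2/4$. Put
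$$\cU=\{Z\in\HH_2:\ |a\tau+t|^2\det Y>y_1^2\ \text{ for all }(a,t)\in\ZZ^2\setminus\{0\}\}.$$
This set is given by a continuous lower bound for $y_3$ in terms of $(\tau,z)$, so it is contractible. It is stable under $\SL_2(\ZZ)$ and the integral Heisenberg group. By \eqref{eq:ineq}, a surface $\lambda^\perp$ with $Q(\lambda)\le1$ meets $\cU$ only if $a=t_2=0$, and then $Q(\lambda)=b^2/4$. In particular $\cU\cap\cH=\emptyset$.

A Heisenberg-invariant holomorphic function on $\cU$ has an expansion $G=\sum_mG_m(\tau,z)s^m$. Each $G_m$ is holomorphic on $\HH\times\CC$ and is a theta function in $z$, with $2m$ zeros modulo $\ZZ\tau+\ZZ$ unless it vanishes. So $G_m=0$ for $m<0$. We call $G_0$ the \emph{boundary value} and the first nonzero $G_m$ the \emph{leading coefficient}.

\begin{defn}
(i) For $k\in\ZZ$, consider holomorphic functions $G$ on $\cU$ of parity $\pm$ in $z$ that are invariant in weight $k$ under $\Gamma_1(N)$ and the Heisenberg group. Let $\cA_k^\pm$ be the space of those for which, for every $\gamma\in\SL_2(\ZZ)$, the coefficients of $G|\gamma=\sum A_\gamma(n,r,m)q^{n/\omega}\zeta^rs^m$ satisfy
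\begin{equation}\label{eq:sym}
A_\gamma(n,r,m)=\pm A_\gamma(n,\,2n-r,\,m+\omega(n-r)).
\end{equation}
(ii) A holomorphic function $G\ne0$ on $\cU$ is a \emph{root} of weight $k\in\mathbb{Q}$ if some power $G^\ell$ extends to a form in $R^+_{\ell k}$ whose orders of vanishing outside $\cH$ are divisible by $\ell$, and by $2\ell$ along mirrors.
\end{defn}

Products of roots are roots, and so are the nonzero elements of $R_k^+$.

\begin{lem}\label{lem:adm}
(i) $R_k^\pm\subset\cA_k^\pm$.

(ii) Roots are even in $z$ and Heisenberg-invariant. If $X_1(N)$ has genus zero, then every root of integral weight $k$ lies in $\cA_k^+$.
\end{lem}
\begin{proof}
(i) Fix $\gamma$ and consider the vectors $\lambda\gamma$ with $\lambda$ polar. Those with $a\neq0$ have no zeros in $\det Y>1$, by \eqref{eq:ineq}. Those with $a=0$ satisfy $t_1t_2=b^2/4-Q>0$, and we choose their signs so that $t_1,t_2>0$. Let $T_\gamma\subset\HH_2$ be the tube on which $\det Y>1$ and $t_1y_1+by_2+t_2y_3>0$ for all of them. These walls are locally finite, so $T_\gamma$ is open and convex. It contains all $Z$ with $Y$ diagonal and $\det Y>1$. The nonempty convex tube $V=\{Z\in T_\gamma:y_1>1,\ \det Y>y_1^2\}$ lies in $\cU$.

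Since $N\mid\omega\gamma_{21}$, the functions $2z+j$ and $2z+\omega w+j$ with $j=0,1$ are vectors of norm one in $L\gamma$. Their reflections act on $Z=(\tau,z,w)$ by
\begin{equation}\label{eq:refl}
Z\mapsto Z+(2z+j)(0,-1,0),\qquad Z\mapsto Z+(2z+\omega w+j)(\omega,-1,0).
\end{equation}
They permute the vectors $\lambda\gamma$ with $a=0$ without changing $t_1$, so they preserve $T_\gamma$. If $F\in R_k^\pm$, then $F|\gamma$ is holomorphic on $T_\gamma$, and its Fourier series on $V$ converges on all of $T_\gamma$. The reflection in $2z+\omega w$ now gives \eqref{eq:sym}.

(ii) Suppose a reflection preserves a domain which meets its mirror, and fixes a power of a function $G$ on that domain. Then it multiplies $G$ by a constant, and this constant is $1$ if $G$ has even order along the mirror. For a root $G$ this applies on $\cU$ to the reflections in $2z+j$ and $2z+\tau+j$, which generate $z\mapsto-z$ and the Heisenberg group.

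Now let $k\in\ZZ$. The function $G|\gamma$ continues from $V$ to $T_\gamma$, because the divisor of $G^\ell|\gamma$ on this convex set is divisible by $\ell$. By the same argument it is invariant under \eqref{eq:refl}, hence under $\tau\mapsto\tau+\omega$. This gives \eqref{eq:sym}, and in genus zero it gives invariance under $\Gamma_1(N)$.
\end{proof}

\subsection{Borcherds products}\label{ss:bp}
An \emph{input} is a family of weakly holomorphic Jacobi forms $\psi_\xi=\sum c_\xi(n,r)q^n\zeta^r$ of weight $0$ and index $1$, indexed by $\xi\in(\ZZ/N)^2$, with $\psi_\xi|\gamma=\psi_{\xi\gamma}$ for $\gamma\in\SL_2(\ZZ)$. Put
\begin{equation}\label{eq:C}
C(\lambda)=\frac1N\sum_{t\bmod N}\ee(ct/N)\,c_{(a,t)}\big(b^2/4-Q(\lambda),\,b\big),\qquad\lambda\in L'.
\end{equation}
These are the coefficients of $q^{-Q(\lambda)}\mathfrak e_{\lambda+L}$ in a weakly holomorphic form of weight $-1/2$ for the Weil representation of $L$, and this correspondence is bijective \cite[Theorem 2.1]{WW2}.

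Suppose the $C(\lambda)$ are rational. For sufficiently divisible $\ell$, Borcherds' theorem \cite[Theorem 13.3]{B} gives a meromorphic form on $\Gamma$ of weight $\ell C(0)/2$, even in $z$, whose divisor consists of the $\lambda^\perp$ with $\lambda$ primitive, with multiplicities $\ell\sum_{n\ge1}C(n\lambda)$. The character is trivial for such $\ell$ because $\Gamma$ has finite abelianization. By \cite{Mc} the space of inputs has a basis with rational $C(\lambda)$. So a solvable rational system of linear conditions on the $C(\lambda)$ has a rational solution, which can be taken nonzero if there is a nonzero solution.

We use the weak Jacobi forms $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$ and $\phi_{-2,1}=\zeta-2+\zeta^{-1}+O(q)$ of \cite{EZ}. An input of weak Jacobi forms can be written $\psi_\xi=A_\xi\phi_{0,1}+B_\xi\phi_{-2,1}$, with $A_\xi$ constant on $\SL_2(\ZZ)$-orbits and $B_\xi$ holomorphic of weight two. Since $M_2(\SL_2(\ZZ))=0$, the constant $A_\xi$ is the mean of $c_\xi(0,1)$ over the orbit. In genus zero there are no cusp forms of weight two, so the numbers $c_\xi(0,1)$ determine the input on each orbit. Applied to differences, this shows that \emph{in genus zero any input is determined by the $C(\lambda)$ for non-polar $\lambda$ of positive norm}. In particular it is rational if these are.

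\section{The rings of meromorphic Siegel modular forms}\label{sec:mero}

We first show that genus zero is necessary for a Koecher principle.

\begin{prop}\label{prop:sharp}
If $X_1(N)$ has positive genus, then $R_0^+$ is infinite-dimensional.
\end{prop}
\begin{proof}
Take $0\ne B\in S_2(\Gamma_1(N))$ and the input with $\psi_{(0,1)}=B\phi_{-2,1}$, supported on the orbit of $(0,1)$. It has $C(0)=0$, and $C(\lambda)=0$ for non-polar $\lambda$ of positive norm. So there is a nonzero rational input with these properties, and its Borcherds product lies in $R_0^+$. A nonzero form of negative weight has a nonzero principal part. Choose $\lambda$ of maximal norm with $C(\lambda)\ne0$. Changing $t_1,t_2$ we may assume $t_1=1$, so $\lambda$ is primitive. The product has a zero or pole on $\lambda^\perp$, and hence its powers are linearly independent.
\end{proof}

From now on $N\in\{5,\dots,10,12\}$. Let
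$$p(n)=\sum_{i,j\ge0}\max(0,\,n-2j-ei+1)$$
be the number of monomials of degree $n$ in four variables of degrees $1,1,2,e$.

\begin{lem}\label{lem:bound}
We have $\dim\cA_k^+\le p(dk)$ and $\dim\cA_k^-\le p(dk-3d-4-e)$.
\end{lem}
\begin{proof}
Let $G\in\cA_k^+$ have leading coefficient $G_m=f(\tau)z^{2j}+O(z^{2j+2})$ with $f\neq0$. We call $(m,j)$ the \emph{type} of $G$. Then $i=m-j\ge0$, and $f$ has weight $k+2j$ on $\Gamma_1(N)$.

By \eqref{eq:sym}, parity and the minimality of $m$, we have $A_\gamma(n,r,m)=0$ unless $|r|\le n$. The Laurent polynomial $\sum_rA_\gamma(n,r,m)\zeta^r$ is divisible by $(\zeta-1)^{2j}$, so it is zero for $n<j$. Thus $f$ has order at least $j$ at every cusp. If $\omega=1$, then \eqref{eq:sym}, parity and Heisenberg invariance generate the action of $\mathrm{GL}_2(\ZZ)$ on $(n,r,m)$. Hence $A_\gamma(n,r,m)=A_\gamma(m,r,n)$, and $f$ has order at least $m$ at these $e$ cusps. So $f$ is a section of a line bundle on $\mathbb P^1$ of degree
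$$d(k+2j)-(2d+2)j-ei=dk-2j-ei.$$
Filtering $\cA_k^+$ lexicographically by type gives the first bound.

For $G\in\cA_k^-$ write $G_m=f(\tau)z^{2j+1}+\cdots$. Since $G_m$ also vanishes at the three nonzero half-periods, $i=m-j-2\ge0$. Because of the signs, $A_\gamma(n,r,m)\ne0$ now forces $|r|\le n-1$, and also $n\ge m+1$ if $\omega=1$. So $f$ has order at least $j+2$ at all cusps and at least $m+1$ at those of width one. The degree is
\[d(k+2j+1)-(2d+2)(j+2)-e(i+1)=(dk-3d-4-e)-2j-ei.\qedhere\]
\end{proof}

Next we construct the generators. Let $r_n(u)=\sum_{t\in(\ZZ/n)^\times}\ee(ut/n)$ be Ramanujan's sum.

\begin{lem}\label{lem:g}
For each $u\in\ZZ/N$ there is a root $g_u$ of weight
\begin{equation}\label{eq:wt}
\frac{12}N\sum_{n\mid N}\frac{r_n(u)}{[\SL_2(\ZZ):\Gamma_0(n)]}-2\delta_{u,0}
\end{equation}
whose leading coefficient has index one and vanishes exactly at $z\equiv\pm u/N$. In particular $g_0$ has weight $2/d$ and type $(1,1)$, and $g_1$ has weight $e/d$ and type $(1,0)$.
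\end{lem}
\begin{proof}
Put $\beta_{(0,t)}=2\cos(2\pi ut/N)$, and $\beta_{(a,t)}=0$ for $a\ne0$. Let $A_\xi$ be the mean of $\beta$ over the orbit of $\xi$. The numbers $\beta_\xi-A_\xi$ sum to zero on each orbit, so they are the constant terms of an equivariant family $B_\xi$ of holomorphic Eisenstein series of weight two. The input $A_\xi\phi_{0,1}+B_\xi\phi_{-2,1}$ has $c_\xi(0,1)=\beta_\xi$ and $c_\xi(0,0)=12A_\xi-2\beta_\xi$.

For non-polar $\lambda$ of positive norm, \eqref{eq:C} vanishes unless $Q(\lambda)=1/4$, $b$ is odd and $a\equiv0$ mod $N$. In that case it equals $\delta_{c,u}+\delta_{c,-u}$. Such a surface is a mirror only if $2u\equiv0$, and then the multiplicity is two. Hence an $\ell$-th root on $\cU$ of the Borcherds product is a root $g_u$ in our sense.

Its weight is $\frac1{2N}\sum_t(12A_{(0,t)}-2\beta_{(0,t)})$. The vectors of order $n$ form one orbit of size $\varphi(n)[\SL_2(\ZZ):\Gamma_0(n)]$, which gives \eqref{eq:wt}. For $u=1$ this is $12/[\SL_2(\ZZ):\Gamma_0(N)]=e/d$. For $u=0$ the seven values are $2,2,1,1,\frac23,\frac23,\frac12$, that is, $2/d$.

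On $\cU$ the divisor of $g_u$ is that of $\vartheta(\tau,z+u/N)\vartheta(\tau,z-u/N)$, where $\vartheta$ is the odd Jacobi theta function. By Hurwitz's theorem the leading coefficient has the same divisor, and hence index one.
\end{proof}

\begin{lem}\label{lem:x}
For each cusp $P$ of width $N$ there is a root $x_P$ of weight $1/d$ whose boundary value vanishes at $P$ and at no other point of $X_1(N)$.
\end{lem}
\begin{proof}
Let $P$ correspond to $\gamma_{21}\equiv\pm u$. The stabilizer of $(u,0)$ is conjugate to $\Gamma_1(N)$, so it has a Hauptmodul $12A=q^{-1/N}+O(1)$. Normalize $A$ so that its constant terms at the cusps, weighted by the widths, sum to zero. This is the residue condition for the existence of a weakly holomorphic $B$ of weight two such that $A+B$ vanishes at all cusps. Take the input supported on the orbit of $(u,0)$ with $\psi_{(u,0)}=A\phi_{0,1}+B\phi_{-2,1}$.

At every cusp this form agrees with $12A$ up to positive powers of $q$. So for non-polar $\lambda$ of positive norm we have $C(\lambda)=1$ if
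\begin{equation}\label{eq:xdiv}
Q(\lambda)=1/N,\qquad b\text{ is even},\qquad a\equiv\pm u\pmod N,
\end{equation}
and $C(\lambda)=0$ otherwise. These surfaces are not mirrors and do not meet $\cU$. Thus the Borcherds product is $X=x_P^\ell$ for a root $x_P$. By Hurwitz's theorem its leading coefficient has no zeros, so it is $X_0(\tau)$.

The order of $X_0$ at $\gamma\infty$ is the winding number of $(X|\gamma)(\tau,0,w)$ along $\tau\mapsto\tau+\omega$, for $y_1=2$ and $y_3$ large. The zeros of $X|\gamma$ in $T_\gamma$ come from transforms $\lambda\gamma$ of vectors \eqref{eq:xdiv} having $a=0$. These satisfy $t_1t_2=b^2/4-1/N\ne0$, and we take $t_1>0$. Either $t_2>0$, or $\lambda\gamma=\tau/N-w+c/N$. Multiplying by $\gamma^{-1}$ shows that the second case occurs exactly when $\gamma_{21}\equiv\pm u$, and then for a single class of $c$ mod $N$.

Let $T'\subset T_\gamma$ be the convex tube on which all these functions have positive imaginary part. It is stable under \eqref{eq:refl}, and it contains the points of $T_\gamma$ with $y_2=0$ and $y_1>Ny_3$. On $T'$ the function $X|\gamma$ has no zeros, so it is $q^{n/\omega}\zeta^rs^m$ times the exponential of a periodic function. Invariance under \eqref{eq:refl} gives $r=-r$ and $r=2n-r$, so $n=0$.

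Now fix $z=0$ and $w$ with $y_3$ large, and decrease $y_1$ from above $Ny_3$ to $2$. We pass one zero of order $\ell$ in the variable $q^{1/\omega}$ if $\gamma\infty=P$, and none otherwise. So $\operatorname{div}X_0=\ell P$, and $X$ has weight $\ell/d$.
\end{proof}

For $N\ne6$ let $x_1,x_2$ be the roots $x_P$ of two different cusps. For $N=6$ the only cusp of width $N$ is $0$. There we let $x_1$ be its root, and $x_2\in R_1^+$ the degree two theta series of $A_2$, whose boundary value is nonzero at $0$. In all cases the boundary value of $x_1/x_2$ is nonconstant. Put
$$S=\CC[x_1,x_2,g_0,g_1],$$
graded by \emph{degree}, meaning $d$ times the weight. Let $J$ be the modular Jacobian of the four generators: the determinant with columns $(kF,\partial_\tau F,\partial_zF,\partial_wF)^T$, where $k$ is the weight of $F$. It has weight $3+(4+e)/d$.

\begin{thm}\label{th:mero}
Let $N\in\{5,\dots,10,12\}$. Then $S$ is a polynomial ring in four variables of degrees $1,1,2,e$, and for every integer $k$,
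$$R_k^+=S_{dk},\qquad R_k^-=J\cdot S_{dk-3d-4-e}.$$
Moreover, every root of weight in $\frac1d\ZZ$ belongs to $S$.
\end{thm}
\begin{proof}
If $P$ is a nonzero binary form, then $P(x_1,x_2)g_0^jg_1^i$ has type $(i+j,j)$. So monomials of the same degree are linearly independent. Those of degree $dk$ lie in $\cA_k^+$ by Lemma \ref{lem:adm}, and Lemma \ref{lem:bound} gives
$$R_k^+\subset\cA_k^+=S_{dk}.$$

Let $\Lambda$ be the group of Laurent monomials of integral weight that extend to meromorphic modular forms on $\Gamma$. An ordinary monomial in $\Lambda$ lies in $R^+$, since a power of it does. We must show that $\Lambda$ contains all Laurent monomials of integral weight.

First, \emph{every monomial that occurs in a form $0\ne F\in R_k^+$ lies in $\Lambda$.} Write $F=\sum c_\mu\mu$, and let $K$ be the field of $\Gamma$-invariant meromorphic functions on $\HH_2$. Each $\mu/F$ has a power in $K$. These functions therefore generate a Galois extension of $K$ whose group multiplies each of them by a root of unity. Apply the group to $1=\sum c_\mu\mu/F$. Linear independence shows that $\mu/F$ is fixed, hence lies in $K$, whenever $c_\mu\ne0$.

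For large $k$, every cusp form of weight $k$ on $\Gamma_1(N)$ is the boundary value of a holomorphic form on $\Gamma$, for instance its Klingen--Eisenstein series \cite{K,Sa}. We may take this form even in $z$. The cusp forms correspond to the binary forms of degree $dk$ divisible by a fixed form $D$ of degree $2d+2$. If $\mu_0$ occurs in $D$, it follows that $\mu_0x_1^\alpha x_2^\beta\in\Lambda$ whenever $\alpha+\beta=dk-2d-2$. Hence $x_1/x_2$ and $x_1^d$ lie in $\Lambda$.

Igusa's cusp forms $\chi_{10}$ and $\chi_{12}$ have types $(1,1)$ and $(1,0)$. So they contain monomials of the shape $g_0x_1^\alpha x_2^\beta$ and $g_1x_1^\alpha x_2^\beta$ respectively. Together with $x_1/x_2$ and $x_1^d$, these generate all Laurent monomials of integral weight. Thus $R_k^+=S_{dk}$.

The Jacobian of $x_1^d,x_2^d,g_0^d,g_1^d$ is a modular form which is odd in $z$, and it is nonzero by algebraic independence \cite[Proposition 2.1]{AI}. If $\mu$ is a monomial and $J\mu$ has integral weight $k$, then $J\mu$ is a constant times this Jacobian times an element of $\Lambda$. It is holomorphic outside $\cH$, because there the four generators have holomorphic local branches. So $J\mu\in R_k^-$, and these forms span $R_k^-$ by Lemma \ref{lem:bound}.

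Finally, if $G$ is a root of weight in $\frac1d\ZZ$, then some $Gx_1^j$ lies in $\cA^+_k=S_{dk}$. A power of $G$ lies in $S$, so $G\in S$.
\end{proof}

The ring $S$ is the Cox ring of the well-formed weighted projective space $\operatorname{Proj}R^+=\mathbb P(1,1,2,e)$. Hence each $\varepsilon_u$ extends from $R^+$ to a graded automorphism of $S$ of finite order. The $\varepsilon_u$ permute the inputs of Lemma \ref{lem:g}, so they permute the corresponding roots up to scalars.

\begin{cor}
For $N=5,\dots,10,12$ the threefold $\Gamma_0^{(2)}(N)\backslash\HH_2$ is rational.
\end{cor}
\begin{proof}
It is birational to the quotient of $\operatorname{Proj}S$ by the cyclic group $(\ZZ/N)^\times/\{\pm1\}$. A graded automorphism of finite order is diagonal in suitable homogeneous generators, so this quotient is toric.
\end{proof}

\section{The rings of holomorphic Siegel modular forms}\label{sec:hol}

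Now let $5\le N\le8$. Every polar vector has norm $1/4-1/N$ and satisfies $ac\equiv-1$ mod $N$. For $u\in(\ZZ/N)^\times/\{\pm1\}$ let $H_u$ be the union of the polar $\lambda^\perp$ with $a\equiv\pm u$. These $e$ divisors are permuted transitively by $\Gamma_0^{(2)}(N)$.

Each $H_u$ is a single $\Gamma$-orbit. To see this we may assume $a\equiv1$. A common prime factor of $a,b,t_1,t_2$ is odd and divides $4NQ(\lambda)=N-4$. So it can only be $3$, for $N=7$; then $3\nmid c$, and $\sm{1&0\\7&1}$ removes it. A substitution $Z\mapsto UZU^T$ with $U\in\SL_2(\ZZ)$ now makes $t_2$ prime to $a$. An element of $\Gamma_1(N)$ takes $(a,t_2)$ to $(1,0)$, and a translation takes $\lambda$ to $\det Z+z-1/N$.

Let $\ord_u$ be the order along $H_u$, extended to homogeneous elements of $S$ and $JS$ by taking powers. The matrix $\gamma=\sm{0&-1\\1&0}$ transforms $\det Z+z-1/N$ into $z-\tau/N-w$. For holomorphic $F$, the function $F|\gamma$ tends to its constant term along rays in this plane. Therefore:
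\begin{equation}\label{eq:cusp}
\text{if $F$ is holomorphic and $\ord_1F>0$, then $F_0$ vanishes at the cusp $0$.}
\end{equation}
By symmetry, the other $H_u$ correspond in the same way to the other cusps of width $N$.

\begin{lem}\label{lem:ord}
We have $\ord_ag_u=\ord_1g_{au}$, and the pairs $(\deg g_u,\ord_1g_u)$ are as follows.
$$\begin{array}{c|cccc}
N&u=0&u=\pm1&u=\pm2&u=\pm3\\\hline
5&(2,-2)&(2,-2)&(2,3)&(2,3)\\
6&(2,-2)&(1,-1)&(2,1)&(2,2)\\
7&(2,-1)&(3,-3/2)&(3,1/2)&(3,3/2)\\
8&(2,-1)&(2,-1)&(3,0)&(2,1)
\end{array}$$
\end{lem}
\begin{proof}
The degrees come from \eqref{eq:wt}. Put $\pi_t=(2\cos(2\pi t/N)-2)^{-1}$ and $\wp_{(a,t)}=(2\pi i)^{-2}\wp(\tau,(a\tau+t)/N)$. Up to $O(q^{2/N})$, the function $\wp_{(a,t)}-\frac1{12}$ equals $\pi_t$ if $a\equiv0$, equals $\ee(\pm t/N)q^{1/N}$ if $a\equiv\pm1$, and is zero otherwise.

Suppose that $2\cos(2\pi u/N)=\sum_j\kappa_j\pi_j$ with rational $\kappa_j$, where $j$ runs over $(\ZZ/N)^\times/\{\pm1\}$. By the Galois conjugates of this identity and the uniqueness in \S\ref{ss:bp}, the input of $g_u$ is
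$$\psi_\xi=\sum_j\kappa_j\big(\wp_{j\xi}\,\phi_{-2,1}-\tfrac1{12}\phi_{0,1}\big)$$
for $\xi$ of order $N$. Then \eqref{eq:C} gives $\ord_ag_u=\kappa_{a^{-1}}$. The lemma now follows from $\sum_j\pi_j=-d$ and from the conjugates of
\[2\cos\tfrac{2\pi}5=-2\pi_1+3\pi_2,\qquad 2\cos\tfrac{2\pi}7=\tfrac12(-3\pi_1+3\pi_2+\pi_3),\qquad 2\cos\tfrac{2\pi}8=\pi_3-\pi_1.\qedhere\]
\end{proof}

All these $g_u$ lie in $S$ and have boundary value zero, so they lie in the ideal $(g_0,g_1)$. The next lemma shows that, in good coordinates, poles never cancel.

\begin{lem}\label{lem:mon}
Let $X_0,\dots,X_3$ be homogeneous generators of $S$ of weights $k_i$ with $\ord_aX_i\ge n_i$, where
$$\begin{array}{c|cccc}
N&5&6&7&8\\\hline
(k_i)&(1,1,2,2)&(1,1,1,2)&(\frac12,\frac12,1,\frac32)&(1,\frac12,\frac12,1)\\[2pt]
(n_i)&(-1,4,0,4)&(-1,0,2,2)&(-\frac12,\frac32,0,\frac32)&(-1,0,1,1)
\end{array}$$
Then the order along $H_a$ of a homogeneous polynomial is the minimum of $\sum n_i\alpha_i$ over its monomials $\prod X_i^{\alpha_i}$. Moreover $\ord_aJ=\sum n_i-1$, which is $6$, $2$, $\frac32$, $0$ respectively.
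\end{lem}
\begin{proof}
Call this minimum $v$, so that $\ord_a\ge v$, and let $k\to\infty$ through even integers. Since $n_0=-k_0$, a monomial of weight $k$ has $v<0$ exactly when $\sum_{i\ge1}(n_i+k_i)\alpha_i<k$. The number of these is asymptotic to $\delta k^3/6$, where
$$\delta^{-1}=dk_0\prod_{i\ge1}(n_i+k_i)=60,\ 12,\ 6,\ 3.$$
We have $\dim R_k^+\sim\frac{d^3}{2e}\cdot\frac{k^3}6$. The holomorphic forms in $R_k^+$ are the modular forms for $\langle\Gamma,\varepsilon_{-1}\rangle$, which has index $I=312,600,1200,1920$ in $\Sp_4(\ZZ)$. Their dimension is asymptotic to $\frac I{1440}\cdot\frac{k^3}6$, by \cite{I} and proportionality \cite{Mu}. In each case
$$\frac{d^3}{2e}-\frac I{1440}=e\delta.$$
The $e$ subspaces $\{\ord_u\ge0\}$ of $R_k^+$ have equal codimension, which is therefore at least $(\delta+o(1))k^3/6$.

Suppose $\ord_a\neq v$. Taking initial parts, we find a polynomial $P$, homogeneous for both the weight and $v$, with $\ord_aP=v(P)+\eta$ and $\eta>0$. Let $\mu_0$ be its lexicographically leading monomial. Replacing each monomial $\mu_0^l\mu$ with $\mu_0\nmid\mu$ by $P^l\mu$ gives a new basis of $R_k^+$, and $\ord_a(P^l\mu)\ge v(\mu_0^l\mu)+l\eta$.

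The hyperplane $v=0$ passes through the interior of the simplex of exponents, and near an interior point $l$ is at least a constant times $k$. So a positive proportion of the monomials with $v<0$ are replaced by elements of nonnegative order. The codimension of $\{\ord_a\ge0\}$ is then at most $\delta'k^3/6$ with $\delta'<\delta$, a contradiction.

Up to a constant, $J$ is the Jacobian of the $X_i$. Choose multiplicatively independent Laurent monomials $Y_1,Y_2,Y_3$ of weight zero with $v(Y_1)\ne0=v(Y_2)=v(Y_3)$. Then $J\,\mathrm d\tau\,\mathrm dz\,\mathrm dw/\prod X_i$ is a constant multiple of $\bigwedge_i\mathrm d\log Y_i$. By the first assertion, $Y_2$ and $Y_3$ restrict to algebraically independent rational functions on $\Gamma\backslash H_a$. So this differential form has a pole of order exactly one.
\end{proof}

\subsection{Level six}
Here $g_2,g_3\in\CC g_0+g_1S_1$. Neither is divisible by $g_1$, in view of their leading coefficients. After rescaling, $g_2-g_3=fg_1$ with $f\in S_1$, and $\ord_1f=2$ by Lemma \ref{lem:ord}. The theta series $\theta=x_2$ has order $0$ by \eqref{eq:cusp}. Put $g=g_1$ and $h=g_3$. Then $g,\theta,f,h$ have orders $-1,0,2,2$. The first three are thus linearly independent, and the four generate $S$.

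\begin{thm}\label{th:6}
The ring $M_*(\Gamma_{0,1}^{(2)}(6))$ is minimally generated by $\theta$ and $fg^i,hg^i,Jg^i$ for $i=0,1,2$. The ring $M_*(\Gamma_0^{(2)}(6))$ is minimally generated by the fourteen forms
$$\theta^2,\ \theta f,\ f^2,\ fg,\ h;\qquad hg^2,\ \theta fg^2,\ \theta hg;\qquad f^2g^4;\qquad J\theta,\ Jf,\ Jg;\qquad J\theta g^2;\qquad Jfg^4.$$
\end{thm}
\begin{proof}
By Lemma \ref{lem:mon}, the monomials $\theta^af^bh^cg^iJ^\nu$ with $\nu\le1$ and $i\le2(b+c+\nu)$ are a basis of $M_*(\Gamma)$. This gives the first claim. Of the ten generators, $\varepsilon_{-1}$ fixes $fg,h,hg^2,Jg$ and negates $\theta,f,fg^2,hg,J,Jg^2$. So an invariant basis monomial is a product of members of the first list and pairs from the second. Among these factors, the stated monomials are exactly those which are not products of two nonconstant invariant basis monomials. Products involving $J^2$ have weight at least $18$ and do not affect minimality.
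\end{proof}

\subsection{Level seven}
Let $\theta\in R_1^+$ be the degree two theta series of $X^2+XY+2Y^2$. Let $\varepsilon$ be the lift to $S$ of order three of $\varepsilon_2$ or $\varepsilon_4$, chosen so that $\varepsilon g_3$ is proportional to $g_2$. It fixes $\theta$. We renumber the orders by $i\in\ZZ/3$, keeping $\ord_1$, so that $\ord_{i+1}(\varepsilon F)=\ord_iF$.

\begin{lem}\label{lem:7}
There are $f_1,f_2,f_3\in S_1$ with sum zero and $\varepsilon f_i=f_{i+1}$, and an $\varepsilon$-invariant $\rho\in S_3$, such that $S=\CC[f_1,f_2,\theta,\rho]$ and the following holds. With $\Delta=f_1f_2f_3$, setting $\theta=0$ identifies $M_*(\Gamma)/\theta M_*(\Gamma)$ with the span of
\begin{equation}\label{eq:span}
J^\nu\rho^j\Delta^tP_n,\qquad\nu\le1,\qquad n\le t+3j+3\nu,\qquad n+t+j+\nu\text{ even},
\end{equation}
where $P_n$ is the space of forms of degree $n$ in the $f_i$.
\end{lem}
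\begin{proof}
We have $\chi_{10}\equiv g_0D_0$ mod $(g_0,g_1)^2$ and $\chi_{12}\equiv g_1D_1$ mod $(g_0,g_1^2)$, where $D_0,D_1$ are binary forms in $x_1,x_2$ and eigenvectors of $\varepsilon$. They vanish only at cusps, since for both $\chi_{10}$ and $\chi_{12}$ the function $f(\tau)$ of Lemma \ref{lem:bound} is a multiple of the discriminant. The cusps are permuted freely by $\varepsilon$, so each $D_i$ is a product of forms $x\cdot\varepsilon x\cdot\varepsilon^2x$ and is invariant. Hence $\varepsilon g_0=g_0$ and $\varepsilon g_1\equiv g_1$ mod $g_0$.

Put $h_1=g_3$, $h_{i+1}=\varepsilon h_i$ and $f_i=(h_i-h_{i+1})/g_0\in S_1$. Lemma \ref{lem:ord} gives $\ord_1f_1=\frac32$ and $\ord_1f_2=\ord_1f_3=-\frac12$. The invariants in $S_2$ are spanned by $g_0$ and $\sigma=\sum f_i^2$. Since $\sigma$ has a pole, we may scale $\theta$ so that $g_0-\theta\in\CC\sigma$. With $h=\frac13\sum h_i$ we obtain
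$$h_1=h+\tfrac13g_0(f_1-f_3)\equiv h+\tfrac13\theta f_2+C\pmod{\CC\theta f_1+f_1^2S_1}$$
for some $C\in P_3$. The invariants $\Delta$ and $\nabla=(f_1-f_2)(f_2-f_3)(f_3-f_1)$ span $P_3$ modulo $f_1^2$, so we may take $C$ invariant. Put
$$\rho=h+C,\qquad\rho_i=\rho+\tfrac13\theta(f_{i+2}-f_{i+1}).$$
The congruence shows that $\ord_i\rho_{i'}\ge\frac32$ for $i\ne i'$ and $\ord_i\rho_i\ge-\frac12$. So Lemma \ref{lem:mon} applies to $\ord_i$ and $f_{i+1},f_i,\theta,\rho_{i+1}$. In particular $\ord_i\theta=0$, so a holomorphic form divisible by $\theta$ has a holomorphic quotient.

Suppose $J^\nu F$ is holomorphic. For each $i$, the reduction of $F$ involves only monomials $f_{i+1}^af_i^b\rho^j$ with $a\le3(b+j+\nu)$. Let the coefficient of $\rho^j$ have degree $m$, and let $t\ge0$ be minimal with $m-t\le3(t+j+\nu)$. This coefficient is divisible by each $f_i^t$, hence by $\Delta^t$. So the reduction lies in the span of \eqref{eq:span}; the parity condition says that the weight is integral.

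Conversely, take $\nu,j,t,n$ as in \eqref{eq:span} and a monomial $\prod f_i^{\alpha_i}$ of degree $n$. If $\sum\beta_i=j$, then
\begin{equation}\label{eq:lift}
F=J^\nu\Delta^t\prod_if_i^{\alpha_i}\rho_i^{\beta_i}\qquad\text{satisfies}\qquad2\ord_iF\ge(t+3j+3\nu-n)+4(\alpha_i-\beta_i).
\end{equation}
We want the right side to be nonnegative. If $n\ge j$, choose $\beta_i\le\alpha_i$. If $l=j-n>0$, choose $0\le\beta_i-\alpha_i\le\lceil l/3\rceil$. It then suffices that $3l+t+3\nu\ge4\lceil l/3\rceil$. This is clear for $l\ge2$, and for $l=1$ it holds because $t+\nu$ is odd.
\end{proof}

\begin{thm}\label{th:7}
The rings $M_*(\Gamma_{0,1}^{(2)}(7))$ and $M_*(\Gamma_0^{(2)}(7))$ are minimally generated by $18$ and $39$ forms, of the weights given in \eqref{eq:table}.
\end{thm}

The proof lists the generators modulo $\theta$. They are lifted by \eqref{eq:lift}, followed for $\Gamma_0^{(2)}(7)$ by averaging over $\varepsilon$.

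\begin{proof}
In \eqref{eq:span}, distribute the $n$ linear factors by giving $0$, $1$ or $3$ of them to each $J$ and $\rho$, and $0$ or $1$ to each $\Delta$. This can fail only if $t=0$ and $n=3(j+\nu)-1$, which parity excludes. An even number of factors receive nothing, and we pair them. So $M_*(\Gamma)/(\theta)$ is generated by
$$\rho P_1,\ \Delta P_1;\qquad\rho P_3,\ \rho^2,\ \Delta^2;\qquad JP_1;\qquad JP_3,\ J\rho,$$
of weights $2,3,7,8$. The quotient has nothing in weight one, so these forms and $\theta$ generate $M_*(\Gamma)$ minimally.

As $\varepsilon$ has determinant one on the generators of $S$, it fixes $J$. The invariants of $\CC[f_1,f_2]$ are generated by $\sigma,\Delta,\nabla$, with the relation $\sigma^3=2\nabla^2+54\Delta^2$. So the invariant part of \eqref{eq:span} is spanned by
\begin{equation}\label{eq:inv}
J^\nu\rho^j\Delta^t\nabla^l\sigma^b,\qquad2b+3l\le t+3j+3\nu,\qquad\nu+j+t+l\text{ even},
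\end{equation}
and those with $b\le2$ are a basis. Write $E_k$ and $O_k$ for the parts of weight $k$ with $\nu=0$ and $\nu=1$. The first nonzero spaces of positive weight are
\begin{align*}
E_3&=\langle\rho^2,\rho\Delta,\Delta^2,\rho\nabla\rangle,&E_4&=\sigma\langle\rho^2,\rho\Delta,\Delta^2\rangle,&E_5&=\sigma^2\langle\rho^2,\rho\Delta\rangle,\\
O_8&=J\langle\rho,\Delta,\nabla\rangle,&O_9&=J\sigma\langle\rho,\Delta\rangle,&O_{10}&=J\sigma^2\langle\rho,\Delta\rangle,
\end{align*}
and $\dim E_6=10$, $\dim O_{11}=8$.

Remove factors $\rho\nabla$ and $\Delta^3\nabla$ from a basis monomial as long as possible. The result still satisfies \eqref{eq:inv}. It has $l=0$, or it is $J\nabla$ times $1$, $\Delta^2$ or $\sigma\Delta^2$. It follows that the ring $E$ is generated by $E_3,\dots,E_6$, and the $E$-module $O$ by $O_8,O_9,O_{10}$. Using $\sigma^3\rho^2\in E_6$ and $J\sigma^3\rho\in O_{11}$, one reads off
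\begin{gather*}
E_5E_5\subset E_4E_6,\qquad E_3O_9\subset E_4O_8,\qquad E_5O_9\subset E_4O_{10},\qquad E_5O_{10}\subset E_4O_{11},\\
E_8=E_4E_4\oplus\rho\nabla E_5,\qquad O_{13}=E_4O_9\oplus J\nabla E_5.
\end{gather*}
Hence the even-weight ring $E_{\rm ev}$ is generated by $E_4$, $E_6$ and $\rho\nabla E_5$. Over it, $E_{\rm odd}$ is generated by $E_3,E_5$; the module $O_{\rm ev}$ by $O_8,O_{10}$; and $O_{\rm odd}$ by $O_9,O_{11},J\nabla E_5$.

Let $A=M_*(\Gamma_0^{(2)}(7))$. Taking $\varepsilon_{-1}$ into account, $A/\theta^2A$ is an extension of $E_{\rm ev}\oplus O_{\rm odd}$ by $\theta(E_{\rm odd}\oplus O_{\rm ev})$. So $A$ is generated by lifts of bases of the following spaces.
$$\begin{array}{c|ccccccc}
\text{weight}&2&4&6&8&9&11&13\\\hline
\text{spaces}&\CC\theta^2&\theta E_3,\,E_4&\theta E_5,\,E_6&\rho\nabla E_5&\theta O_8,\,O_9&\theta O_{10},\,O_{11}&J\nabla E_5\\
\text{number}&1&4+3&2+10&2&3+2&2+8&2
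\end{array}$$
The ring $A/\theta^2A$ vanishes in weight $2$ and in odd weights below $9$, so it has no decomposable elements of weight $4,6,9,11$. In weights $8$ and $13$ its decomposable elements reduce to $E_4E_4$ and $E_4O_9$. This proves minimality.
\end{proof}

\subsection{Level eight}
Let $\Theta(Z)=\sum_{n\in\ZZ^2}\ee(n^TZn)$. The binary theta series $\Theta(Z)^2$, $\Theta(Z)\Theta(2Z)$, $\Theta(2Z)^2$ lie in $R_1^+=S_2$. By unique factorization they are $x^2,xx',x'^2$ for a basis $x,x'$ of $S_1$. So all elements of $S_1$ have nonnegative orders.

The forms $g_1,g_3$ span the same space as $g_0,g_1$. Hence $g_2=f_1g_1+f_3g_3$ with $f_1,f_3\in S_1$, and Lemma \ref{lem:ord} gives $\ord_1f_1=\ord_3f_3=1$. By \eqref{eq:cusp} the boundary values of $f_1$ and $f_3$ vanish at different cusps. Each has only one zero, so they are independent. Lemma \ref{lem:mon} therefore applies to $\ord_1$ and $g_1,f_3,f_1,g_3$, and symmetrically to $\ord_3$.

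A lift $\varepsilon$ of $\varepsilon_5$ exchanges the two orders, so we may rescale to have $f_3=\varepsilon f_1$ and $g_3=\varepsilon g_1$. As $\varepsilon^2$ is trivial on $R^+$, we get $\varepsilon g_3=g_1$ and $\varepsilon f_3=\pm f_1$. The three theta series have eigenvalues $1,-1,1$, so the sign is $+$, and $J$ is invariant. Put
$$\alpha=f_1+f_3,\quad\beta=(f_1-f_3)^2,\quad\rho=f_1g_1+f_3g_3,\quad\kappa=(f_1-f_3)(f_1g_1-f_3g_3),\quad h=g_1g_3.$$

\begin{thm}\label{th:8}
The ring $M_*(\Gamma_{0,1}^{(2)}(8))$ is minimally generated by $f_if_j$, $f_if_jg_j$, $f_i^2g_i^2$ for $i,j\in\{1,3\}$, together with $h$ and $J$. The ring $M_*(\Gamma_0^{(2)}(8))$ is minimally generated by the ten forms
$$\alpha^4,\ \alpha^2\beta,\ \beta^2,\ \alpha\rho,\ \kappa,\ h;\qquad\rho^4;\qquad J\alpha^2,\ J\beta;\qquad J\rho^2.$$
\end{thm}
\begin{proof}
The monomial $f_1^af_3^bg_1^ig_3^j$ has orders $a-i+j$ and $b+i-j$, and $J$ has order zero. So $M_*(\Gamma)$ is the part of integral weight of $T\oplus JT$, where $T=\CC[f_1,f_3,f_1g_1,f_3g_3,h]$. Listing the indecomposable monomials gives the first claim.

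Since $(f_1g_1-f_3g_3)^2=\rho^2-(\alpha^2-\beta)h$, the invariant ring $T^\varepsilon$ is generated by $\alpha,\beta,\rho,\kappa,h$. These have degrees $1,2,3,4,4$ and satisfy the single relation
$$\beta\rho^2=\kappa^2+\beta(\alpha^2-\beta)h.$$
The forms of even weight on $\Gamma_0^{(2)}(8)$ are the elements of $T^\varepsilon$ of degree $0$ mod $4$. Those of odd weight are $J$ times the elements of degree $2$ mod $4$. The minimal monomials in $\alpha,\beta,\rho$ of degree $0$ mod $4$ are $\alpha^4,\alpha^2\beta,\beta^2,\alpha\rho,\beta\rho^2,\rho^4$, and the relation eliminates $\beta\rho^2$. The minimal ones of degree $2$ mod $4$ are $\alpha^2,\beta,\rho^2$.

The generators of weights $2$ and $7$ are needed because they are bases in the lowest even and odd weights. Setting $\alpha=\beta=\kappa=h=0$ shows that $\rho^4$ and $J\rho^2$ are needed too.
\end{proof}

\begin{rem}
The method also applies at level five. The weight one forms $f_1,f_2$ of \cite[Lemma 3.2]{WW}, suitably numbered, have $(\ord_1,\ord_2)=(-1,4)$ and $(4,-1)$. The leading term along $H_a$ of a form of weight $k$ and order $n$ is a holomorphic Hilbert modular form of weight $k+n$ for $\mathbb Q(\sqrt5)$ \cite[proof of Lemma 3.1]{WW}. In weights $0,1,5$ these spaces have dimensions $1,0,1$ \cite{G}.

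Subtracting multiples of $f_1f_2$ and $f_2^2$ from our $g_2$ therefore gives a form $p_2$ with orders at least $(4,0)$. Symmetrically we get $p_1$. By Lemma \ref{lem:mon}, a basis of $M_*(\Gamma_{0,1}^{(2)}(5))$ is
$$f_1^af_2^bp_1^ip_2^jJ^\nu,\qquad\nu\le1,\qquad a\le4(b+j)+6\nu,\qquad b\le4(a+i)+6\nu.$$
\end{rem}

\begin{rem}
For $N=9,10,12$ the polar vectors have two different norms, and we have not found an analogue of Lemma \ref{lem:mon}. The holomorphic forms can still be recognized among those of Theorem \ref{th:mero}: they are the $F$ with $A_\gamma(n,r,m)=0$ whenever $4nm<\omega r^2$. Necessity is Koecher's principle. Conversely, such an expansion converges on a region $Y>Y_0$. For every polar $\lambda$ some $\lambda\gamma$ has $a=0$, and then $(\lambda\gamma)^\perp$ meets that region.
\end{rem}

\end{document}
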